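\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cyc}{\mathrm{cyc}}

\title{Three-colorings and the six-vertex model as finitary factors of iid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the uniform proper 3-coloring of $\Z^2$ is a finitary factor of iid, which answers a question of Ray and Spinka. The same holds for the zero-slope six-vertex model throughout the range $a,b\le c\le a+b$. The coding is built from two monotone limits, one for each sublattice, which are then merged along their clusters of disagreement.
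\end{abstract}

\section{Introduction}

Place independent uniform $[0,1]$ labels on the vertices of $\Z^2$. A random coloring is a factor of iid (fiid) if it can be computed from the labels by a rule that commutes with translations. The factor is finitary if the color of each vertex is known with certainty once finitely many labels have been read. Formal definitions follow in the next section.

Stochastic domination is a general source of such rules. Tim\'ar \cite{T} showed that on amenable graphs a compatible monotone limit of finite-volume measures is a factor of iid. He obtained finitary codings of the uniform spanning forest and of the Ising model by squeezing them between a decreasing and an increasing limit. Earlier arguments of the same type, for monotone spin systems, are in \cite{BS,HS}. In these examples the influence of the boundary dies out, whatever the boundary condition.

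Proper 3-colorings of $\Z^2$ behave differently. If the boundary of a box is colored by $x_1+x_2 \bmod 3$, then there is only one way to color the rest of the box. Still, there is a canonical random 3-coloring. Take a uniform coloring of $\{|x_1|+|x_2|\le 2n\}$ with color 0 on the boundary, and let $n\to\infty$. The limit is the unique measure of maximal entropy (see \cite{RS1}), and we call it the \emph{uniform 3-coloring}. Ray and Spinka \cite{RS1} proved that it is a factor of iid, and left open whether the factor can be finitary.

\begin{theorem}\label{coloring}
The uniform 3-coloring of $\Z^2$ is a finitary factor of iid. The labels can be taken to be finite-valued.
\end{theorem}

The rule commutes with all translations of $\Z^2$. Its radius necessarily has infinite second moment, as Holroyd, Schramm and Wilson \cite{HSW} proved for every finitary 3-coloring.

A 3-coloring is a height function taken modulo 3, and the increments of the height function are the arrows of square ice. This is the case $a=b=c$ of the six-vertex model, and our proof covers a range of weights.

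\begin{theorem}\label{sixvertex}
Let $0<a,b\le c\le a+b$. The zero-slope six-vertex measure with weights $a,b,c$ is a finite-valued finitary factor of iid.
\end{theorem}

The upper bound on $c$ cannot be relaxed, because for $c>a+b$ the arrows have staggered long-range order \cite{GP}. For large $c$, Ray and Spinka \cite{RS2} gave finitary codings of local functions of the arrows that do not see this order. At $c=a+b$ the arrows are obtained by orienting the loops of the critical random cluster model with $q=4$, so for parity-preserving translations this endpoint can be deduced from \cite{HS}. For $c<a+b$ we know of no earlier finitary coding. The only deep fact about the model that we use is the delocalization of the height function \cite{CPST,GL}.

The proof has two parts. If we keep only the heights modulo 4 on the even sublattice, the rigidity disappears and what remains is a monotone system. This representation and its monotonicity are known \cite{GP,Lis,GL}. We squeeze it between two monotone limits and then recover the colors.

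The resulting rule treats even and odd vertices differently, and no factor of iid can single out one of the two sublattices. So in the second part we run the rule on both of them. This gives two independent colorings, which odd translations interchange. We merge them into a single coloring by means of the following fact and its weighted version.

\begin{theorem}\label{disagree}
If $f$ and $f'$ are independent uniform 3-colorings of $\Z^2$, then almost surely every component of $\{x: f(x)\ne f'(x)\}$ is finite.
\end{theorem}

Exchanging two samples on a cluster of disagreement goes back to van den Berg \cite{B}, and Sheffield \cite{Sh} developed it for height functions. Our proof that the clusters are finite uses the coding from the first part.

Section \ref{s.def} fixes the notation and recalls the spin representation. The monotone limits are taken in Section \ref{s.mono}. Section \ref{s.even} gives the coding for even translations, and Section \ref{s.all} proves the three theorems.

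\section{Definitions}\label{s.def}

A vertex $x\in\Z^2$ is even or odd according to the parity of $x_1+x_2$. Let $e_1=(1,0)$. Let $U$ be a field of iid uniform labels on $\Z^2$, and put $(\theta_zU)(x)=U(x+z)$.

A finite-valued process $X$ is a \emph{finitary fiid} if it has the law of $\phi(U)$, where $\phi$ is measurable, commutes with every $\theta_z$, and has the following property. For each site $x$ there is an almost surely finite $R_x$ such that, for every $r$, the event $\{R_x\le r\}$ and the value at $x$ on this event are determined by the labels within $\ell^\infty$-distance $r$ of $x$. If $\phi$ is only required to commute with $\theta_z$ for even $z$, we call $X$ an \emph{even finitary fiid}. Compositions of finitary rules are finitary.

A label can be split into countably many independent ones. So each step of a construction may use fresh labels, and these may sit on edges or diagonals. Pairwise disjoint finite sets receive independent labels from their lexicographically first vertices. By Meyerovitch and Spinka \cite{MSp}, a finite-valued process on $\Z^2$ that is a finitary fiid is also a finitary factor of a finite-valued iid process. We therefore only use continuous labels.

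Every unit square has an even and an odd diagonal. The even diagonals form a square lattice $\LL$, and the odd ones form its dual $\LL^*$. For a diagonal $e$, let $e^*$ be the other diagonal of the same square. Put $t_e=a/c$ if $e$ is parallel to $(1,1)$, and $t_e=b/c$ otherwise. We assume throughout that $0<a,b\le c\le a+b$. In particular $0<t_e\le1$.

Let $Q_n=\{x:|x_1|+|x_2|\le 2n\}$. Its even vertices induce a square grid $G_n$ in $\LL$, whose boundary cycle has vertex set $\partial Q_n=\{|x_1|+|x_2|=2n\}$. The other edges and vertices of $G_n$ are called \emph{inner}. The odd vertices of $Q_n$ induce a grid $G_n^*$ in $\LL^*$, whose edges are the duals of the inner edges of $G_n$.

A \emph{height function} is an integer function $h$ that is even at even vertices and changes by $\pm1$ along each edge of $\Z^2$. We say that a function \emph{agrees} on a diagonal if it has the same value at the two ends. A height function agrees on at least one diagonal of each square. Its weight on $Q_n$ is
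\[
w(h)=\prod_e t_e^{\one\{h\text{ disagrees on }e\}},
\]
where $e$ runs over the diagonals of the unit squares with all four corners in $Q_n$. Let $\PP_n$ be the probability measure proportional to $w$ on the height functions on $Q_n$ that vanish on $\partial Q_n$. The increments of $h$ are the arrows of the six-vertex model. Their limit law as $n\to\infty$ is the \emph{zero-slope measure}; the proof will also show that this limit exists.

The map $h\mapsto f=h\bmod 3$ is a bijection onto the proper 3-colorings of $Q_n$ with color 0 on $\partial Q_n$. The increments of $h$ are those of $f$, read as $\pm1$, and $h$ agrees on a diagonal if and only if $f$ does. If $a=b=c$, then $f$ is uniform.

\begin{theorem}[\cite{CPST} for $a=b=c$, \cite{GL} in general]\label{deloc}
The variance of $h(0)$ under $\PP_n$ tends to infinity.
\end{theorem}

We use it in the following standard form.

\begin{lemma}\label{atom}
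$\PP_n(h(0)=0)\to0$.
\end{lemma}

\begin{proof}
Let $p_k=\PP_n(h(0)=k)$ for even $k$. The height functions on $Q_n$ form a distributive lattice. The factors $t_e^{|h(x)-h(y)|/2}$ of $w$ are log-supermodular, since $t_e\le1$. Let $A$ consist of the functions with boundary value $-2$ and $h(0)=k$, and $B$ of those with boundary value $0$ and $h(0)=k-2$. The inequality $w(A)w(B)\le w(A\vee B)w(A\wedge B)$ of \cite{AD} gives $p_{k+2}\,p_{k-2}\le p_k^2$.

The sequence $(p_k)$ is symmetric. Its support has no gaps, as one sees by replacing $h$ with $\max(h-2,-\one_{\rm odd})$. A symmetric log-concave law with $p_0\ge\delta$ has an exponential tail that depends only on $\delta$. Hence $p_0\to0$ by Theorem \ref{deloc}.
\end{proof}

We record $h \bmod 4$ by spins. At an even vertex let $\sigma=+1$ if $h\equiv0$ and $\sigma=-1$ if $h\equiv2$. At an odd vertex let $\tau=+1$ if $h\equiv1$ and $\tau=-1$ if $h\equiv3$. A pair $(\sigma,\tau)$ with $\sigma=+1$ on $\partial Q_n$ comes from a height function if and only if there is no inner edge $e$ such that $\sigma$ disagrees on $e$ and $\tau$ disagrees on $e^*$. The height function vanishing on $\partial Q_n$ is then unique. We write $\sigma_n,\tau_n$ for the spins under $\PP_n$.

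Let $\cyc(\omega)$ be the cycle rank of a finite plane graph $\omega$, which is its number of bounded faces. Given spins $s$ and a set $\omega$ of diagonals on which $s$ agrees, put
\begin{equation}\label{W}
W(s,\omega)=2^{\cyc(\omega)}\prod_{e:\ s\text{ disagrees}}t_e\prod_{e:\ s\text{ agrees}}t_{e^*}^{\,\omega(e)}(1-t_{e^*})^{1-\omega(e)} .
\end{equation}

\begin{lemma}\label{ES}
The spins can be coupled with random edge sets $\omega_n$ and $\omega'_n$ as follows.
\begin{enumerate}
\item The set $\omega_n\subset E(G_n)$ contains the boundary cycle. The law of $(\sigma_n,\omega_n)$ is proportional to $W$, with products over the inner edges. Given this pair, $\tau_n$ consists of independent fair signs, one for each component of the subgraph $\{e^*:e\notin\omega_n\}$ of $G_n^*$.
\item The law of $(\tau_n,\omega_n')$, where $\omega'_n\subset E(G_n^*)$, is proportional to $W$ with no boundary condition. Given this pair, $\sigma_n$ is constant on each component of the subgraph $\{e:e^*\notin\omega'_n\}$ of $G_n$. It is $+1$ on the component of the boundary, and has independent fair signs on the others.
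\end{enumerate}
Isolated vertices count as components.
\end{lemma}

\begin{proof}
The weight of the square of an inner edge $e$ is
\[
\one\{\sigma\text{ agrees on }e\}\bigl(t_{e^*}+(1-t_{e^*})\one\{\tau\text{ agrees on }e^*\}\bigr)
+\one\{\sigma\text{ disagrees on }e\}\,t_e\,\one\{\tau\text{ agrees on }e^*\}.
\]
Expand the product over $e$, and put $e$ in $\omega_n$ when the term $t_{e^*}$ is chosen. The only remaining condition on $\tau$ is that it be constant in each bounded face of $\omega_n$. This proves (1). For (2), exchange the roles of $\sigma$ and $\tau$. The unbounded face of $\omega_n'$ corresponds to the component of the boundary.
\end{proof}

\section{Monotone limits of the spins}\label{s.mono}

To see the monotonicity in \eqref{W}, we keep separate edge variables for the two signs.

\begin{definition}
A \emph{configuration} is a triple $\xi=(\sigma,\eta^+,\eta^-)$, where $\sigma$ assigns a sign to each vertex of $\LL$ and $\eta^\pm\in\{0,1\}^{E(\LL)}$. Let $\omega^+$ be the set of edges with $\eta^+=1$ and spin $+1$ at both ends. Define $\omega^-$ in the same way, and let $\omega=\omega^+\cup\omega^-$. We write $\xi\le\tilde\xi$ if $\sigma\le\tilde\sigma$, $\eta^+\le\tilde\eta^+$ and $\eta^-\ge\tilde\eta^-$.
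\end{definition}

On a finite graph give $\xi$ the weight
\begin{equation}\label{triple}
2^{\cyc(\omega^+)+\cyc(\omega^-)}\prod_{e:\ \sigma\text{ disagrees}}t_e\ \prod_{e}\prod_{\pm}\ t_{e^*}^{\,\eta^\pm(e)}(1-t_{e^*})^{1-\eta^\pm(e)} .
\end{equation}
Summing over the $\eta$-variables that do not enter $\omega$ gives back $W(\sigma,\omega)$.

The conditional law of one coordinate, given the others, is explicit. The odds of $\eta^\pm(e)=1$ are $t_{e^*}:(1-t_{e^*})$, and they are doubled if the ends of $e$ are joined in $\omega^\pm\setminus\{e\}$. For a vertex $v$, let $N_\pm$ be the set of its neighbors $u$ with $\sigma(u)=\pm1$ and $\eta^\pm(uv)=1$. Let $d_\pm$ be $|N_\pm|$ minus the number of components of $\omega^\pm-v$ that meet $N_\pm$. Then the odds of $\sigma(v)=+1$ are
\[
2^{d_+-d_-}\prod_{u\sim v:\ \sigma(u)=-1}t_{uv}\ \Big/\prod_{u\sim v:\ \sigma(u)=+1}t_{uv}.
\]
These formulas make sense for every configuration on $\LL$. The number $d_+$ increases with $\xi$: a new element of $N_+$ adds at most one component, and new edges only merge components. In the same way $d_-$ decreases. As $t_e\le 1$, the probability of the higher value of any coordinate is an increasing function of $\xi$.

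\begin{theorem}\label{spins}
The pairs $(\sigma_n,\omega_n)$ converge in law to a pair $(\sigma,\omega)$ that is a factor of iid for the even translations. The field $\sigma$ is an even finitary fiid, and its law $\pi$ is invariant under $\sigma\mapsto-\sigma$. The fields $\tau_n$ converge in law to the translate of $\pi$ by $e_1$.
\end{theorem}

\begin{proof}
We realize all the monotone couplings at once by coupling from the past, as in \cite{PW,BS,HJL,HS}. The label of each coordinate encodes a rate-one Poisson process on $(-\infty,0]$ with uniform marks. At a point of this process, the coordinate takes its higher value if the mark is below the conditional probability of that value, and its lower value otherwise. These updates preserve the order.

A \emph{box} is an even translate of some $G_n$. Given a box $B$, update only the coordinates of its inner vertices and edges, and freeze all the others at their highest values. Each coordinate has a set of marks of positive measure for which the outcome of the update does not depend on the configuration. So almost surely there is a time interval in which all the inner coordinates are reset in this way, and the state at time 0 does not depend on the state in the remote past. Call this state $\xi_B^+$. It is a function of the labels in $B$, and its law is given by \eqref{triple} with the highest boundary condition. In particular $\xi^+_{G_n}$ yields a pair with the law of $(\sigma_n,\omega_n)$. Define $\xi_B^-$ by freezing at the lowest values instead.

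For boxes $B\subset B'$ we have
\[
\xi_B^-\le\xi_{B'}^-\le\xi_{B'}^+\le\xi_B^+ .
\]
Thus the limits $\xi^-\le\xi^+$ exist as $B\uparrow\LL$. They do not depend on the sequence of boxes, so they commute with even translations. Let $(\sigma,\omega)$ be the pair given by $\xi^+$, and let $\sigma^-$ be the spins of $\xi^-$. Negating the spins and exchanging $\eta^+$ with $\eta^-$ reverses the order. Hence $\sigma^-$ has the law of $-\sigma$.

By Lemma \ref{ES}(2), $\E\sigma_n(0)$ is the probability that $0$ lies in the component of the boundary. The height is constant on that component, so $\E\sigma_n(0)\le\PP_n(h(0)=0)$. Lemma \ref{atom} gives $\E\sigma(0)=0=\E\sigma^-(0)$, and therefore $\sigma=\sigma^-$ almost surely. So for every even $x$ there is an $n$ such that $\xi^+_{x+G_n}$ and $\xi^-_{x+G_n}$ have the same spin at $x$. This spin is $\sigma(x)$, and the coding of $\sigma$ is finitary.

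Translation by $e_1$ maps $\LL$ to $\LL^*$ and preserves the numbers $t_e$, so all this applies to $\LL^*$ as well. By Lemma \ref{ES}(2), $\tau_n$ is the spin field of a configuration on $G_n^*$ with weight \eqref{triple}. Extend it by $\eta^\pm=0$ and arbitrary spins outside $G_n^*$. If $B\subset G_n^*$ is a box of $\LL^*$, the updates of the inner coordinates of $B$ preserve the law of this configuration. Running them from the remote past, we find that it lies stochastically between $\xi_B^-$ and $\xi_B^+$. Now let $n\to\infty$ and then $B\uparrow\LL^*$.
\end{proof}

\section{Finitary fiid's for even translations}\label{s.even}

The next lemma will be used twice. The upper bound in its proof is the large deviation property of finitary factors, due to Marton and Shields \cite{MS}; see also \cite{St}.

\begin{lemma}\label{finite}
Let $Y_n:Q_n\to\{-1,0,1\}$ be random. Let $\G_n$ be a random graph with vertex set $\{Y_n\ne0\}$, whose edges are edges or diagonals of $\Z^2$. Suppose that
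\begin{enumerate}
\item given $\G_n$, the function $Y_n$ consists of independent fair signs, one for each component;
\item $\G_n$ converges in law to a graph $\G$ whose law is invariant under even translations;
\item $Y_n$ converges in law to an even finitary fiid $Y$.
\end{enumerate}
Then almost surely all components of $\G$ are finite.
\end{lemma}

\begin{proof}
Suppose not, and let $\Lambda=\{1,\dots,2L\}^2$. By invariance there is a $\delta>0$, independent of $L$, such that the expected number of vertices of $\Lambda$ in infinite components is at least $2\delta|\Lambda|$. Each of these vertices is joined within $\Lambda$ to the outermost layer of $\Lambda$. So with probability at least $\delta-o(1)$ as $n\to\infty$, at least $\delta|\Lambda|$ vertices of $\Lambda$ are joined to this layer in $\G_n$.

At most $8L$ components meet the layer. Given $\G_n$, they all have sign $+1$ with probability at least $2^{-8L}$. Independently of this, the other components contribute a nonnegative sum with probability at least $1/2$. Letting $n\to\infty$, we get
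\begin{equation}\label{lower}
\PP\Bigl(\sum_{x\in\Lambda}Y(x)\ge\delta|\Lambda|\Bigr)\ge\delta\,2^{-8L-1}.
\end{equation}

On the other hand, $\E Y(x)=0$ by (1). Choose $r$ with $\PP(R_x>r)\le\delta/4$ for all $x$. Let $Y'(x)=Y(x)$ if $R_x\le r$, and $Y'(x)=1$ otherwise. Then $Y\le Y'$ and $\E Y'(x)\le\delta/2$. The sum of $Y'$ over $\Lambda$ depends on $(2L+2r)^2$ labels, and changing one of them changes it by at most $2(2r+1)^2$. By the bounded differences inequality, the left side of \eqref{lower} is at most $e^{-\gamma L^2}$ for some $\gamma>0$ independent of $L$. This is a contradiction for large $L$.
\end{proof}

Consider a pair $(\sigma,\omega)$ on $\LL$. A \emph{cluster} is a component of the subgraph of $\LL$ induced by one of the two signs. A \emph{contour} is a component of the graph on the odd vertices with edge set $\{e^*:e\notin\omega\}$. A \emph{wall} is an edge $e^*$ such that $\sigma$ disagrees on $e$. Every wall lies in a contour, and every odd vertex meets an even number of walls.

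For a finite contour $K$, define $g_K:\Z^2\to\{0,1,2\}$ as follows. It is 1 at the vertices of $K$. At any other vertex it is 2 if a generic curve from that vertex to infinity crosses the walls of $K$ an odd number of times, and 0 otherwise. For even $x$ let
\[
\C(x)=\{K: g_K(x)=2\}.
\]
Let $x_K=u+e_1$, where $u$ is the lexicographically last vertex of $K$. When all contours are finite, the following facts hold.
\begin{enumerate}
\item[(a)] Let $x$ be a neighbor in $\Z^2$ of a vertex $u\in K$. Then $|g_K(x)-g_K(u)|=1$. For $K'\ne K$, the function $g_{K'}$ is constant on $K$ and takes the same value at $x$.
\item[(b)] Let $e=xy$ be an edge of $\LL$. If $e^*$ is not a wall, then $\C(x)=\C(y)$. If it is a wall, then $\C(x)$ and $\C(y)$ differ exactly by the contour of $e^*$.
\item[(c)] Every contour in $\C(x_K)$ encloses $K$. The set $\C(x)$ is totally ordered by enclosure. If it is listed as $K_1,K_2,\dots$ from the inside out, then $\C(x_{K_j})=\{K_{j+1},K_{j+2},\dots\}$.
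\end{enumerate}
Facts (a) and (b) are immediate. For (c), note that $x_K$ is in the unbounded face of $K$. So by (a), $\C(x_K)$ consists of the contours $K'$ with $g_{K'}=2$ on $K$, and these enclose $K$. Two disjoint connected plane graphs that both have $x$ in a bounded face are nested. Finally, if $K'$ encloses $K$, then $g_{K'}$ is constant on the union of $K$ and its bounded faces.

\begin{lemma}\label{contours}
The pair $(\sigma,\omega)$ of Theorem \ref{spins} is an even finitary fiid. Almost surely all its clusters and contours are finite, and $\C(x)$ is infinite for every even $x$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{finite} to the graph of contours of $\omega_n$, with $Y_n=\tau_n$ at odd vertices and $Y_n=0$ at even ones. Its assumptions hold by Lemma \ref{ES}(1) and Theorem \ref{spins}. Hence all contours are finite.

Suppose that infinite clusters occur. Since $\pi$ is ergodic and invariant under negation, there are almost surely infinite clusters of both signs. Take vertices $x$ and $y$ in two such clusters. A path of $\LL$ from $x$ to $y$ crosses an odd number of walls, so by (b) there is a contour $K$ in exactly one of $\C(x)$ and $\C(y)$. Then the walls of $K$ separate $x$ or $y$ from infinity. This is impossible, because a cluster does not cross walls.

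By \eqref{W}, given $\sigma_n$, the restrictions of $\omega_n$ to the clusters that avoid the boundary are independent. On each of them the law is proportional to
\begin{equation}\label{FK}
2^{\cyc(\omega)}\prod_e t_{e^*}^{\,\omega(e)}(1-t_{e^*})^{1-\omega(e)}.
\end{equation}
The clusters of $\sigma$ are finite, so this description passes to the limit. We can therefore sample $\omega$ from $\sigma$ one cluster at a time, which is a finitary rule. We also see that $(-\sigma,\omega)$ has the same law as $(\sigma,\omega)$.

By (b), either all the sets $\C(x)$ are finite or none is. In the first case, $\sigma(x)(-1)^{|\C(x)|}$ does not depend on $x$. By ergodicity, if the first case has positive probability, then it has probability one and this sign is deterministic. That contradicts the symmetry just noted, since negating $\sigma$ changes neither the walls nor the contours.
\end{proof}

We now recover the heights modulo 12. The colors only need them modulo 3, but the extra information is used in Section \ref{s.all}.

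\begin{theorem}\label{mod12}
Under $\PP_n$, the field $h \bmod 12$ converges in law to an even finitary fiid $H$. The law $\mu$ of $H\bmod 3$ is invariant under all translations.
\end{theorem}

\begin{proof}
Extend $(\sigma_n,\omega_n)$ by plus spins and by all the edges outside $G_n$. Give the contours in $Q_n$ independent fair signs $\varepsilon_K$, and put
\[
h=\sum_K\varepsilon_Kg_K \qquad\text{on } Q_n .
\]
By (a) and (b), this is a height function that vanishes on $\partial Q_n$ and has even spins $\sigma_n$. On a contour $K$ its odd spin is $\varepsilon_K$ times a sign determined by $(\sigma_n,\omega_n)$. So $h$ has law $\PP_n$ by Lemma \ref{ES}(1).

We choose the signs in a particular way. Let the label of each contour $K$ encode a uniformly random function $s_K:\Z_{12}\to\{\pm1\}$. Going from the outside in, put $\varepsilon_K=s_K(h(x_K)\bmod 12)$. By (c), $h(x_K)$ depends only on the signs of the contours that enclose $K$. Hence the $\varepsilon_K$ are indeed independent and fair. By (a) and (c), the function $H=h\bmod 12$ satisfies
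\begin{equation}\label{rec}
\begin{aligned}
H(x)&\equiv1-\sigma(x)\pmod 4&&\text{for even }x,\\
H(x)&=H(x_K)+2s_K(H(x_K))&&\text{if $K$ is the innermost element of }\C(x),\\
H(u)&=H(x_K)+s_K(H(x_K))&&\text{for }u\in K,
\end{aligned}
\end{equation}
with $\sigma=\sigma_n$.

Now consider the same equations for the infinite pair $(\sigma,\omega)$. Fix an even $x=x_0$, list $\C(x)$ as $K_1,K_2,\dots$, and let $x_j=x_{K_j}$. By (b) and (c), the spins $\sigma(x_j)$ alternate. The first equation leaves three possible values for $H(x_j)$, of the form $k,k+4,k+8$. The map $m\mapsto m+2s_{K_j}(m)$ takes them to possible values for $H(x_{j-1})$. With probability at least $2^{-5}$, two consecutive maps act as
\[
(k,\ k+4,\ k+8)\ \mapsto\ (k+2,\ k+2,\ k+6)\ \mapsto\ (k+4,\ k+4,\ k+4).
\]
Given $(\sigma,\omega)$ the maps are independent, and there are infinitely many of them. So almost surely there is a $j$ such that all three values of $H(x_j)$ lead to the same value of $H(x)$.

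It follows that \eqref{rec} has a unique solution $H$. To compute $H(x)$, it suffices to know $(\sigma,\omega)$ and the labels in a finite neighborhood of $K_j$ and its bounded faces. The third equation then gives the values at odd vertices. Thus $H$ is an even finitary fiid.

Couple the pairs so that $(\sigma_n,\omega_n)\to(\sigma,\omega)$ almost surely, and use the same labels for the functions $s_K$. For large $n$ the finite system has the same contours $K_1,\dots,K_j$, and hence the same value at $x$. This proves the convergence.

It remains to prove invariance under $\theta_{e_1}$. Replacing each $s_K$ by $s_K(\cdot-4)$ replaces $H$ by $H+4$. So $H+4$ has the law of $H$. Consequently, given $H \bmod 4$, the field $H$ is uniform among its three possible lifts. Write $(\sigma,\tau)$ for the spins of $H$.

By Lemma \ref{ES}(1) and the finiteness of contours, $\tau$ is obtained by giving independent fair signs to the contours of $(\sigma,\omega)$. There is also a second description. By Theorem \ref{spins}, the limit law of $\tau_n$ is the translate of $\pi$, so its clusters are finite. Given $\tau_n$, the set $\omega_n'$ has law \eqref{FK} independently in each cluster. Hence $(\tau_n,\omega_n')$ converges in law to the translate of $(\sigma,\omega)$, whose contours are finite. By Lemma \ref{ES}(2), $\sigma$ is obtained by giving independent fair signs to these contours.

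The two descriptions show that $(\theta_{e_1}\tau,-\theta_{e_1}\sigma)$ has the law of $(\sigma,\tau)$. This pair is the pair of spins of $\theta_{e_1}H-1$, and the latter field is also a uniform lift of its spins. Therefore $\theta_{e_1}H-1$ has the law of $H$. Since $H+4$ has that law too, reducing modulo 3 shows that $\mu$ is invariant under $\theta_{e_1}$.
\end{proof}

\section{Finitary fiid's for all translations}\label{s.all}

Let $f,f'$ be proper 3-colorings of $Q_n$ or of $\Z^2$. Call a unit square \emph{crossed} if $f\ne f'$ at both ends of one diagonal $e=xy$, and $f=f'$ at both ends of $e^*$. The two ends of $e^*$ then have the same color, since otherwise the color of $x$ would be forced. So $f$ agrees on $e$ if and only if $f'$ does. The product of the two weights of the square is
\begin{equation}\label{crossed}
t_e^2+(1-t_e^2)\,\one\{f\text{ agrees on }e\}.
\end{equation}

\begin{definition}
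The \emph{disagreement graph} $\G$ has vertex set $\{f\ne f'\}$ and contains every edge of $\Z^2$ between two such vertices. In addition, in each crossed square where $f$ agrees on $e$, the diagonal $e$ is included independently with probability $1-t_e^2$.
\end{definition}

The definition is symmetric in $f$ and $f'$. When $a=b=c$ no diagonal is included, so the next theorem contains Theorem \ref{disagree}.

\begin{theorem}\label{swap}
Let $f,f'$ be independent with law $\mu$. Then almost surely all components of $\G$ are finite. If $f$ and $f'$ are exchanged on each component independently with probability $1/2$, then the law of the pair does not change.
\end{theorem}

\begin{proof}
Start with independent $h,h'$ of law $\PP_n$. Let $f_n,f_n'$ be their colorings and $\G_n$ the disagreement graph. By \eqref{crossed}, the law of $(f_n,f_n',\G_n)$ is proportional to a product over the squares. A crossed square contributes $t_e^2$ if $e\notin\G_n$, and $(1-t_e^2)\one\{f_n\text{ agrees on }e\}$ if $e\in\G_n$. Any other square contributes the product of its two weights.

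Exchange the two colorings on a component $C$, keeping $\G_n$ fixed. The colorings are equal at every vertex outside $C$ that is adjacent to $C$ in $\Z^2$. So they stay proper, and their boundary values do not change. In a square that is not crossed, the corners with $f_n\neq f_n'$ lie in a single component. The two colorings of that square are therefore either untouched or completely exchanged. The contribution of a crossed square is also unchanged, because the ends of a diagonal in $\G_n$ lie in the same component. Hence these exchanges preserve the law of $(f_n,f_n',\G_n)$.

Let $D=(h-h')/2$. This is an integer function that changes by at most 1 along each edge of $\Z^2$, and $f_n=f_n'$ exactly where $D\equiv0\pmod3$. Define
\[
Y_n=\begin{cases}+1&\text{if }D\equiv1,2\pmod 6,\\
-1&\text{if }D\equiv4,5\pmod 6,\\
0&\text{if }D\equiv0,3\pmod 6.\end{cases}
\]
Then $Y_n$ is constant on each component of $\G_n$. Along an edge of $\Z^2$, $D$ cannot pass from $\{1,2\}$ to $\{4,5\}$ modulo 6, and on a diagonal in $\G_n$ both $h$ and $h'$ agree.

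We claim that the exchange on $C$ negates $Y_n$ on $C$ and leaves it unchanged elsewhere. The exchange negates the increments of $D$ on the edges of $\Z^2$ that meet $C$, and keeps all the other increments. At the neighbors of $C$ outside $C$ we have $D\equiv-D\pmod 6$. So the function equal to $-D$ on $C$ and to $D$ elsewhere has the new increments modulo 6. It also vanishes on $\partial Q_n$. Hence it equals the new $D$ modulo 6, which proves the claim.

It follows that, given $\G_n$, the signs of the components are independent and fair. The field $Y_n$ is a pointwise function of $h-h'$ modulo 12. By Theorem \ref{mod12}, it converges in law to an even finitary fiid. Also $\G_n$ converges in law to $\G$, which is translation invariant. By Lemma \ref{finite}, all components of $\G$ are finite.

For each $n$, independent fair exchanges on the components preserve the law of $(f_n,f_n')$. Since the components of $\G$ are finite, the exchanged pairs converge in law to the exchanged version of $(f,f')$. This gives the second assertion.
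\end{proof}

\begin{proof}[Proof of Theorems \ref{coloring} and \ref{sixvertex}]
By Theorem \ref{mod12} there is a finitary rule $\phi$ that commutes with even translations and produces a coloring with law $\mu$. We may assume that $\phi$ reads labels only at even vertices, by letting each even $x$ carry the labels of both $x$ and $x+e_1$. For $z\in\Z^2$ define
\[
f_z(U)=\theta_{-z}\,\phi(\theta_zU).
\]
This coloring depends on $z$ only through its parity. The colorings $f_0$ and $f_{e_1}$ use the labels at the even and at the odd vertices respectively, so they are independent. Both have law $\mu$, since $\mu$ is invariant under all translations. For every $y\in\Z^2$,
\begin{equation}\label{equiv}
f_z(\theta_yU)=\theta_y\,f_{z+y}(U).
\end{equation}
Thus the unordered pair $\{f_0,f_{e_1}\}$ is equivariant under all translations.

Using fresh labels, build the disagreement graph $\G$ of this pair. For each component $C$, let $z$ be its lexicographically first vertex and toss a fresh fair coin at $z$. On $C$, let $X=f_z$ if the coin shows heads and $X=f_{z+e_1}$ if it shows tails. At the vertices outside $\G$, let $X$ be the common value of the two colorings.

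By \eqref{equiv} and the symmetry of $\G$, this rule commutes with all translations. Each component uses $f_0$ or $f_{e_1}$ independently with probability $1/2$, so $X$ has law $\mu$ by Theorem \ref{swap}. To find $X(x)$, we explore the component of $x$ in $\G$, which is finite. This takes finitely many values of $f_0$ and $f_{e_1}$ and finitely many further labels. Hence $X$ is a finitary fiid.

For $a=b=c$, the coloring $X$ is the uniform 3-coloring. For general weights, its increments form the zero-slope six-vertex measure, and they are a local function of $X$. In both cases the labels can be made finite-valued by \cite{MSp}.
\end{proof}

\begin{remark}
Our argument gives no estimate on the tail of the coding radius. It also does not apply to the Gibbs measures of nonzero slope, or to weights with $c<\max(a,b)$, where the monotonicity of Section \ref{s.mono} is not available.
\end{remark}

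\end{document}
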